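\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clly}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Morales--Pacifico decomposition\\ of singular-hyperbolic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a connected, attracting, singular-hyperbolic set of a three-dimensional flow, with dense closed orbits and one singularity. Morales and Pacifico proved that it is transitive or the union of two homoclinic classes, and that the first case is $C^r$ generic. We derive both statements from classical invariant manifold theory and one expansion estimate for curves. The same proof shows that a set with $k$ singularities is the union of at most $2k$ homoclinic classes.
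\end{abstract}

\section{Introduction}

Singular hyperbolicity \cite{MPP} extends hyperbolicity to sets, such as the geometric Lorenz attractor, in which regular orbits accumulate on singularities. A non-trivial hyperbolic set which is connected, attracting and has dense closed orbits is a homoclinic class. A singular-hyperbolic set with these properties need not be transitive \cite{BMP}. Morales and Pacifico \cite{MP} (see also \cite{MP07}) found what remains true when there is one singularity. This paper gives a simpler proof of their theorems.

We first fix the terminology. Let $X$ be a $C^r$ vector field, $r\ge1$, on a closed three-manifold $M$, and let $X_t$ be its flow. A compact invariant set $\Lambda$ is \emph{attracting} if $\Lambda=\bigcap_{t>0}X_t(U)$ for a compact neighborhood $U$ of $\Lambda$. It is \emph{transitive} if it is the $\omega$-limit set of one of its points. The \emph{homoclinic class} $H(p)$ of a hyperbolic periodic point $p$ is the closure of the set of transverse intersections of $W^s(p)$ and $W^u(p)$, the stable and unstable manifolds of its orbit.

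\begin{defi}
A compact invariant set $\Lambda$ is \emph{singular-hyperbolic} if it contains singularities, all of them hyperbolic, and there are an invariant splitting $T_\Lambda M=E^s\oplus E^c$ into nonzero bundles and constants $K,\lambda>0$ such that, for $x\in\Lambda$ and $t>0$,
\begin{gather*}
\|DX_t|E^s_x\|\le Ke^{-\lambda t},\qquad
\|DX_t|E^s_x\|\,\|DX_{-t}|E^c_{X_t(x)}\|\le Ke^{-\lambda t},\\
|\det(DX_t|E^c_x)|\ge K^{-1}e^{\lambda t}.
\end{gather*}
\end{defi}

The next two statements contain the two main theorems of \cite{MP}.

\begin{maintheorem}\label{A}
Let $X$ be Kupka--Smale, which is a $C^r$ generic condition for every $r\ge 1$. Let $\Lambda$ be a singular-hyperbolic set of $X$ such that
\begin{enumerate}
\item $\Lambda$ is connected;
\item $\Lambda$ is attracting;
\item the closed orbits in $\Lambda$ are dense in $\Lambda$;
\item $\Lambda$ contains exactly one singularity.
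\end{enumerate}
Then $\Lambda$ is a homoclinic class, and hence transitive.
\end{maintheorem}

\begin{maintheorem}\label{B}
Let $X$ be any $C^r$ vector field on $M$, $r\ge1$, and let $\Lambda$ be a singular-hyperbolic set with $k$ singularities satisfying (1)--(3). Then $\Lambda$ is the union of at most $2k$ homoclinic classes. If $k=1$, then either $\Lambda$ is a homoclinic class, and hence transitive, or it is non-transitive and the union of two homoclinic classes.
\end{maintheorem}

With several singularities, examples made of three classes are constructed in \cite{BLS}. We have not found the bound $2k$ for homoclinic classes in the literature. Araujo \cite{A2} proved the same bound for the singular ergodic physical measures of $C^2$ flows. That a transitive $\Lambda$ is a homoclinic class is known from Arroyo and Pujals \cite{AP}. Neither result is used here.

The proof in \cite{MP} starts from the fact that the unstable manifold of each periodic orbit meets the stable manifold of the singularity, obtained as in \cite{MP01}. It then shows that, in the non-transitive case, the unstable separatrices of the singularity converge to periodic orbits. This step uses three transitivity criteria, the strong $\lambda$-lemma, Bowen's theory of one-dimensional hyperbolic sets and further arguments from \cite{MP01}. The two classes are finally built from the two halves of the unstable manifold of a limit orbit. Later work on the separatrices \cite{BM,S} relies on singular partitions.

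Our proof finds the classes directly. We measure a curve tangent to $E^c$ by the flux of $X$ across it. Volume expansion says that the flux grows when the curve is pushed forward, even if its points travel for different times. So every curve reaches a definite size, and finitely many periodic orbits suffice for their stable manifolds to meet all curves. \emph{A minimal such family gives the decomposition.} Each of its members occupies one of the two halves of the stable manifold of some singularity, and no half is occupied twice. This proves Theorem~\ref{B} (Section~3), with no information on the limit sets of the separatrices and no global return map. Theorem~\ref{A} follows from the same estimate and a comparison of intervals on a line (Section~4). We also recover the finiteness statement of \cite{MP}.

\begin{clly}\label{tame}
A non-transitive singular-hyperbolic set satisfying (1)--(4) contains only finitely many homoclinic classes.
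\end{clly}

Several ingredients have earlier sources. Growing a curve by keeping its longer piece after each cut is Williams' argument for Lorenz maps \cite{W}. The growth of center-unstable discs to a uniform size, and its use to meet stable manifolds of periodic orbits, appear in Crovisier and Yang \cite{CY}; see also \cite{A1}. Lemma~\ref{basic} is essentially in \cite{MPP}. Counting by halves of stable manifolds is an idea of \cite{MP}. So are the statements of Proposition~\ref{hit} and Theorem~\ref{sep}, the use of two curves abutting on a separatrix, and the final appeal to the Kupka--Smale Theorem (see also \cite{MP01}). Apart from that theorem and the classical facts (F1)--(F3) below, everything we use is proved here.

\section{Preliminary results}

From now on $\Lambda$ is a singular-hyperbolic set satisfying (1)--(3). All periodic points and singularities are taken in $\Lambda$. We write $\Cl$ for closure and $W^s(\Sing)$ for the union of the stable manifolds of the singularities. A point $x$ is \emph{regular} if $X(x)\neq0$.

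\begin{description}
\item[(F1)] \emph{Strong stable manifolds} \cite{HPS}. The splitting is continuous. Through each $x\in\Lambda$ passes a $C^1$ leaf $W^{ss}(x)$ tangent to $E^s_x$. Two leaves are disjoint or equal, and $X_t(W^{ss}(x))=W^{ss}(X_t(x))$. Points of one leaf approach each other exponentially in forward time. Compact parts of the leaves depend continuously on $x$ in the $C^1$ topology.

\item[(F2)] \emph{Inclination Lemma and Birkhoff--Smale Theorem} \cite{PdM,N}. If a $C^1$ surface tangent to $X$ meets the stable manifold of a saddle periodic orbit transversally, its forward orbit accumulates in the $C^1$ topology on every compact disc of the unstable manifold. Homoclinic classes are transitive. If $W^u(p)$ meets $W^s(q)$ and $W^u(q)$ meets $W^s(p)$, both transversally, then $H(p)=H(q)$.

\item[(F3)] \emph{Grobman--Hartman Theorem} \cite{PdM}. Near a hyperbolic singularity $\sigma$ the flow is topologically conjugate to its linear part. Thus a forward orbit which stays near $\sigma$ converges to $\sigma$. Also, if orbit segments in a compact set $Z$ start at a definite distance from $\sigma$ and come arbitrarily close to it, then $Z$ contains a regular point of $W^s(\sigma)$.
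\end{description}

For regular $x\in\Lambda$ put $W^s(x)=\bigcup_{t\in\R}W^{ss}(X_t(x))$. These sets are invariant, and two of them are disjoint or equal. For periodic $x$ this is the usual stable manifold of the orbit.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The periodic points are dense in $\Lambda$, $\dim E^c=2$, and $X$ is tangent to $E^c$. Each periodic point $p$ is a hyperbolic saddle, and $W^u(p)$ is contained in $\Lambda$ and tangent to $E^c$.
\item[(b)] For each singularity $\sigma$ we have $\dim W^s(\sigma)=2$. As $x$ ranges over the regular points of $\Lambda\cap W^s(\sigma)$, there are at most two distinct sets $W^s(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A backward orbit converging to $\Lambda$ eventually stays in $U$, so it lies in $\Lambda$. Hence $\Lambda$ contains the unstable manifolds of its closed orbits. That of a singularity is non-trivial by volume expansion. So the connected set $\Lambda$ has no isolated points. As there are finitely many singularities, the periodic points are dense.

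At a point $p$ of period $T$, the $E^s$ component of $X(p)$ is fixed by $DX_T$, so it vanishes. Volume expansion excludes $E^c_p=\R X(p)$. Thus $X\in E^c$ and $\dim E^c=2$ at periodic points, and everywhere by continuity. The eigenvalues of $DX_T|E^c_p$ are $1$ and one of modulus greater than $1$. So $p$ is a saddle and $T_pW^u(p)=E^c_p$. Along a backward orbit in $W^u(p)$ the tangent planes of $W^u(p)$ approach $E^c$, while by domination a vector outside $E^c$ turns towards $E^s$. Hence $W^u(p)$ is everywhere tangent to $E^c$.

(b) At a point of $\Lambda$ on the invariant curve $W^{ss}(\sigma)$ we have $X\in E^s\cap E^c=0$. So $\Lambda\cap W^{ss}(\sigma)=\{\sigma\}$. Periodic orbits accumulate on $\sigma$, so $\Lambda$ contains a regular point of $W^s(\sigma)$ by (F3). Hence $W^s(\sigma)\ne W^{ss}(\sigma)$, and $\dim W^s(\sigma)=2$.

Take a short curve $J\subset W^s_{loc}(\sigma)$ through $\sigma$, transverse to $W^{ss}(\sigma)$. Let $x\in\Lambda\cap W^s(\sigma)$ be regular. For large $t$ the local leaf of $X_t(x)$ lies in $W^s_{loc}(\sigma)$ and is $C^1$ close to that of $\sigma$, so it meets $J$ in one point. This point depends continuously on $t$, tends to $\sigma$, and never equals $\sigma$. It therefore sweeps out all points near $\sigma$ on one side of $\sigma$ in $J$. If $x$ and $y$ give the same side, then $W^s(x)=W^s(y)$.
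\end{proof}

In particular each $W^s(x)$ is a surface, tangent to $E^s\oplus\R X$ at its points in $\Lambda$. All its intersections with the manifolds $W^u(p)$ are transverse.

For each singularity $\sigma$ choose a point on each of the two orbits in $W^u(\sigma)\setminus\{\sigma\}$, and call these the \emph{exit points}. Fix $c>0$ so small that $|X|>c$ at the exit points, and that every forward orbit in $\Lambda\cap\{|X|\le c\}$ converges to a singularity. This is possible by (F3). Write $|v\wedge w|$ for the area spanned by two vectors.

\begin{defi}
An \emph{arc} is a $C^1$ path $\gamma$ in $\Lambda$, defined on an open interval and tangent to $E^c$, such that $|\gamma'\wedge X|\ge c|\gamma'|>0$. Its \emph{flux} is
\[
\ell(\gamma)=\int|\gamma'(s)\wedge X(\gamma(s))|\,ds .
\]
\end{defi}

Arcs lie in the compact set $N=\Lambda\cap\{|X|\ge c\}$, and
\[
c\cdot\mathrm{length}(\gamma)\le\ell(\gamma)\le\max|X|\cdot\mathrm{length}(\gamma).
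\]
An arc of finite flux has two endpoints in $N$, and a \emph{midpoint} which halves its flux. Every orbit in an unstable manifold $W^u(p)$ has a point where $|X|>c$, because the orbit of $p$ has one. Through such a point pass arbitrarily short arcs contained in $W^u(p)$.

The next lemma labels the local stable manifolds by a real number, their height.

\begin{lemma}\label{height}
Each regular $x\in\Lambda$ has a compact neighborhood $B$ and a continuous function $h:\Lambda\cap B\to\R$ with the following properties.
\begin{enumerate}
\item[(a)] If $h(y)=h(z)$, then $z\in W^{ss}(X_t(y))$ for some $|t|<1$.
\item[(b)] For every $\eps>0$ there is $\eta>0$ such that $|h(y)-h(z)|\ge\eta$ whenever $y,z$ are the endpoints of an arc in $B$ of flux at least $\eps$.
\end{enumerate}
Consequently $h$ is strictly monotone along every arc in $B$, and such arcs have finite flux.
\end{lemma}

\begin{proof}
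Take coordinates $(w,u)\in\R^2\times\R$ centered at $x$ in which $T_xW^s(x)$ is $\{u=0\}$. For $y\in\Lambda$ near $x$, flow the local leaf of $y$ for a short time in both directions. By (F1) the resulting surface contains a graph $u=g_y(w)$ through $y$, over a fixed small closed disc centered at $0$, and $g_y$ depends continuously on $y$ in the $C^1$ topology. Since leaves are disjoint or equal, the set where two of these functions agree is open and closed. So two graphs which meet coincide. Then $h(y)=g_y(0)$ satisfies (a).

Let $f_y(w,u)=u-g_y(w)$. The kernel of $df_x$ at $x$ meets $E^c_x$ only in $\R X(x)$. By continuity, if $B$ is small there is $\kappa>0$ with $|df_y(\gamma')|\ge\kappa|\gamma'\wedge X|$ for all $y\in\Lambda\cap B$ and all arcs $\gamma$ in $B$. Integrating along an arc from $y$ to $z$ of flux at least $\eps$ gives
\[
\|g_y-g_z\|_\infty\ge|f_y(z)|\ge\kappa\eps .
\]
The pairs $(y,z)$ with $\|g_y-g_z\|_\infty\ge\kappa\eps$ form a compact set on which $h(y)\ne h(z)$. This gives (b).
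\end{proof}

\begin{clly}\label{cross}
For every $\eps>0$ there is $\rho>0$ such that, if $y\in\Lambda$ is within $\rho$ of the midpoint of an arc of flux $\eps$, then $y$ is regular and $W^s(y)$ meets the arc.
\end{clly}

\begin{proof}
By compactness of $N$ it suffices to treat the case where $y$ and the midpoint $m$ are both very close to a given $x\in N$. Take $B,h$ at $x$. On each side of $m$ the arc runs in $B$ for a definite amount of flux. So its heights cover $[h(m)-\eta,h(m)+\eta]$, with $\eta>0$ depending only on $x$ and $\eps$. This interval contains $h(y)$, and Lemma~\ref{height}(a) applies.
\end{proof}

We now push arcs forward. Fix $T\ge1$ with $K^{-1}e^{\lambda T}\ge4$. Let $P(y)=X_{\tau(y)}(y)$, where $\tau\ge T$ is a $C^1$ function defined near an arc $\gamma$. The vector $(P\circ\gamma)'$ differs from $DX_\tau(\gamma')$ by a multiple of $X$, and the flow preserves $X$. Hence $P\circ\gamma$ is tangent to $E^c$ and
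\begin{equation}\label{flux}
|(P\circ\gamma)'\wedge X|=|\det(DX_\tau|E^c)|\,|\gamma'\wedge X|\ge4\,|\gamma'\wedge X| .
\end{equation}
Through each point $b$ with $|X(b)|>c$ choose a disc $S_b$, orthogonal to $X$ at $b$, and so small that $|v\wedge X|\ge c|v|$ for all its tangent vectors. If $P$ takes values in such discs, then $P\circ\gamma$ is again an arc. There is a map $P$ of this kind near each $x\in N$, defined on $V\setminus C$ for an open neighborhood $V$ of $x$ and a compact set $C\subset W^s(\Sing)$, as follows.

\medskip\noindent
\emph{Regular passage: $x\notin W^s(\Sing)$.} By the choice of $c$ there is $t>T$ such that $|X|>c$ at $b=X_t(x)$. The implicit function theorem gives $V$ and a bounded $C^1$ function $\tau\ge T$ with $P(V)\subset S_b$. Put $C=\emptyset$.

\medskip\noindent
\emph{Singular passage: $x\in W^s(\sigma)$.} Let $C$ be the graph of $g_x$ from Lemma~\ref{height}, a compact neighborhood of $x$ in $W^s(\sigma)$. It cuts a small $V\subset B$ into two sides. An arc in $V$ meets $C$ at most once, since $h$ is constant on $C\cap\Lambda\cap B$. By (F3), the points of each side follow $x$ towards $\sigma$ and leave along a branch of $W^u(\sigma)$, one branch for each side. They reach $S_a$, where $a$ is the exit point of that branch, at a continuous time $\tau$, and
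\begin{equation}\label{exit}
\tau(y)\to\infty\quad\text{and}\quad P(y)\to a\qquad\text{as $y\to x$ from that side.}
\end{equation}
The function $\tau$ is $C^1$ by the implicit function theorem. After shrinking $V$, we have $\tau\ge T$, and $\tau$ is bounded outside each neighborhood of $C$.

\medskip
Cover $N$ by finitely many of these sets $V$ and take a Lebesgue number of the cover. This proves the following lemma.

\begin{lemma}\label{step}
There are $\delta>0$ and finitely many maps $P_i(y)=X_{\tau_i(y)}(y)$, defined on $V_i\setminus C_i$ with $V_i$ open and $C_i\subset W^s(\Sing)$ compact, such that:
\begin{enumerate}
\item[(a)] each subset of $N$ of diameter at most $\delta/c$, in particular each arc of flux at most $\delta$, lies in some $V_i$;
\item[(b)] an arc in $V_i$ meets $C_i$ at most once;
\item[(c)] $P_i$ takes each arc in $V_i\setminus C_i$ to an arc with at least four times its flux;
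\item[(d)] $\tau_i$ is $C^1$, $\tau_i\ge1$, and $\tau_i$ is bounded outside each neighborhood of $C_i$.\qed
\end{enumerate}
\end{lemma}

\section{Decomposition of singular-hyperbolic sets}

For a periodic point $p$ define
\[
G(p)=\{x\in\Lambda:\ x\text{ is regular and }W^s(x)\cap W^u(p)\ne\emptyset\}.
\]
This set is invariant and contains $W^u(p)$. If it contains $x$, it contains $\Lambda\cap W^s(x)$. Theorem~\ref{B} will follow at once from the next result.

\begin{thm}\label{dec}
If $\Lambda$ has $k$ singularities, there is a set $F$ of at most $2k$ periodic points such that:
\begin{enumerate}
\item[(a)] the sets $G(q)$, $q\in F$, are open in $\Lambda$ and pairwise disjoint, and each meets $W^s(\Sing)$;
\item[(b)] $\Cl(G(q))=H(q)$ for $q\in F$, and $H(z)=H(q)$ for every periodic $z\in G(q)$;
\item[(c)] $\Lambda=\bigcup_{q\in F}H(q)$.
\end{enumerate}
\end{thm}

The proof needs a lemma and two propositions.

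\begin{lemma}\label{G}
Let $p$ be periodic. Then $G(p)$ is open in $\Lambda$ and $\Cl(G(p))=\Cl(W^u(p))$. If $q\in G(p)$ is periodic, then $G(q)\subset G(p)$, and every arc which meets $W^s(p)$ also meets $W^s(q)$.
\end{lemma}

\begin{proof}
Transverse intersections persist, so $G(p)$ is open by (F1). Let $q\in G(p)$ be periodic. By (F2), $W^u(p)$ accumulates on $W^u(q)$ in the $C^1$ topology. Hence $G(q)\subset G(p)$ and $q\in\Cl(W^u(p))$. Such points $q$ are dense in the open set $G(p)$, which gives the equality of closures. Finally, if an arc meets $W^s(p)$, the surface swept out by its orbit accumulates on $W^u(p)$ by (F2), and so meets $W^s(q)$. As $W^s(q)$ is invariant, it meets the arc itself.
\end{proof}

\begin{prop}\label{finite}
There is a finite set $F$ of periodic points such that every arc meets $W^s(q)$ for some $q\in F$.
\end{prop}

\begin{proof}
Take $\rho$ from Corollary~\ref{cross} with $\eps=\delta$, and let $F$ be a finite set of periodic points which is $\rho$-dense in $\Lambda$. The invariant set $\bigcup_{q\in F}W^s(q)$ meets every arc of flux at least $\delta$. An arc of smaller flux lies in some $V_i$, and $C_i$ cuts it into at most two pieces. The image under $P_i$ of the piece of larger flux has at least twice the flux of the whole arc. Repeating this, we find an arc of flux at least $\delta$ in the forward orbit of the given one. Invariance finishes the proof.
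\end{proof}

\begin{prop}\label{hit}
For every periodic point $q$, the manifold $W^u(q)$ meets $W^s(\Sing)$.
\end{prop}

\begin{proof}
Suppose not. Then $G(q)$ is also disjoint from $W^s(\Sing)$. We show that $G(q)$ is closed.

Move $q$ along its orbit so that $|X(q)|>c$. Let $A$ be the set of midpoints of the arcs of flux $\eps$ contained in $W^u(q)$, where $\eps\le\delta$ is so small that $A$ contains a neighborhood of $q$ in the surface $W^u(q)$. Every backward orbit in $W^u(q)$ then meets $A$. By Corollary~\ref{cross}, $\Cl(A)\subset G(q)$. So $\Cl(A)$ misses every $C_i$, and the functions $\tau_i$ have a common bound $L$ on $A$.

Let $y\in A$. Its arc lies in some $V_i$ and misses $C_i$. The map $P_i$ expands both halves of the arc, so $P_i(y)\in A$. Thus each point of $A$ returns to $A$ at some time in $[1,L]$. It follows that
\[
W^u(q)\subset X_{[0,L]}(\Cl(A))\subset G(q).
\]
The middle set is compact, so $\Cl(G(q))=\Cl(W^u(q))\subset G(q)$. Now $G(q)$ is nonempty, open and closed in the connected set $\Lambda$. But it contains no singularity, a contradiction.
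\end{proof}

\begin{proof}[Proof of Theorem~\ref{dec}]
Choose $F$ as in Proposition~\ref{finite} and minimal for inclusion. Then
\begin{equation}\label{min}
F\cap G(q)=\{q\}\qquad\text{for every }q\in F,
\end{equation}
since otherwise Lemma~\ref{G} would allow us to discard $q$.

Let $q\in F$ and let $z\in G(q)$ be periodic. Any arc in $W^u(z)$ meets $W^s(q')$ for some $q'\in F$. Then $q'\in G(z)\subset G(q)$, so $q'=q$ by \eqref{min}. In other words:
\begin{quote}
every arc in $W^u(z)$ meets $W^s(q)$, and meets $W^s(q')$ for no other $q'\in F$.
\end{quote}
Thus $z$ determines $q$. As periodic points are dense, the open sets $G(q)$, $q\in F$, are pairwise disjoint. With Proposition~\ref{hit} this proves (a). We also get $H(z)=H(q)$ from (F2). Taking $z=q$, and recalling that arbitrarily short arcs in $W^u(q)$ pass through a point of each of its orbits, we see that homoclinic points are dense in $W^u(q)$. Hence $H(q)=\Cl(W^u(q))=\Cl(G(q))$, which proves (b).

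Every arc meets $\Lambda\cap W^s(q)\subset G(q)$ for some $q\in F$. So the closed invariant set $\bigcup_{q\in F}\Cl(G(q))$ contains every periodic orbit, and equals $\Lambda$. This proves (c).

By Lemma~\ref{basic}(b), the regular points of $\Lambda\cap W^s(\Sing)$ form at most $2k$ sets $\Lambda\cap W^s(x)$. Each of the disjoint sets $G(q)$ contains one of them. So $F$ has at most $2k$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The first assertion is Theorem~\ref{dec}(c). If $F$ has one element, $\Lambda$ is a homoclinic class and is transitive. If it has more, $\Lambda$ contains two disjoint nonempty open invariant subsets and is not transitive. For $k=1$ the set $F$ has one or two elements.
\end{proof}

\section{Proof of Theorem~\ref{A} and Corollary~\ref{tame}}

Theorem~\ref{A} rests on the following statement.

\begin{thm}\label{sep}
If $\Lambda$ has exactly one singularity $\sigma$ and is not transitive, then $\omega(a)$ is a periodic orbit for every $a\in W^u(\sigma)\setminus\{\sigma\}$.
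\end{thm}

Under these hypotheses the set $F$ of Theorem~\ref{dec} has two elements $p,q$. By the count at the end of its proof, $G(p)\cup G(q)$ contains every regular point of $\Lambda\cap W^s(\sigma)$. Hence the compact invariant set $Z=\Lambda\setminus(G(p)\cup G(q))$ satisfies
\begin{equation}\label{Z}
Z\cap W^s(\sigma)=\{\sigma\}.
\end{equation}
We shall use that short arcs are never cut while they follow an orbit which stays away from the sets $C_i$.

\begin{lemma}\label{follow}
Let $Y\subset\Lambda$ be compact, forward invariant and disjoint from $W^s(\Sing)$. There is $\eps>0$ with the following property. If two arcs $I,J$ of finite flux have a common endpoint $y\in Y$, then their forward orbits contain, respectively, arcs $I_n,J_n$ of flux $\eps$ with a common endpoint $X_{t_n}(y)$, where $t_{n+1}\ge t_n+1$. If $I,J$ are the two sides of one arc, so are $I_n,J_n$.
\end{lemma}

\begin{proof}
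Take $\eps\le\delta/2$ with $\eps/c$ smaller than the distance from $Y$ to $\bigcup_i C_i$. Trim $I$ and $J$ to flux $\eps$ if they exceed it, keeping the endpoint $y$. Then $I\cup\{y\}\cup J$ lies in some $V_i\setminus C_i$. Apply $P_i$, trim again, and repeat. Each step moves the endpoint forward by time at least $1$ and multiplies both fluxes by at least $4$. After finitely many steps both trimmed arcs always have flux $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sep}]
We may assume that $a$ is an exit point. By Proposition~\ref{hit}, some arc in $W^u(p)$ crosses $W^s(\sigma)$, necessarily transversally. By \eqref{exit}, the singular passage at the crossing point takes one side of it to an arc $I\subset W^u(p)$ ending at $a$. In the same way we get an arc $J\subset W^u(q)$ ending at $a$. After shortening, both have finite flux by Lemma~\ref{height}.

So $a$ lies in the closure of each of the disjoint open sets $G(p)$ and $G(q)$, and hence in $Z$. By \eqref{Z} and (F3), the closure $Y$ of its forward orbit does not contain $\sigma$, and is disjoint from $W^s(\sigma)$. Lemma~\ref{follow} gives arcs $I_n\subset W^u(p)$ and $J_n\subset W^u(q)$ of a fixed flux, ending at $a_n=X_{t_n}(a)$. Pass to a subsequence with $a_n\to x\in Y$, and take $B,h$ at $x$. Discarding finitely many terms and trimming to a smaller fixed flux, we may assume that all these arcs lie in $B$.

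Put $h_n=h(a_n)$. By Lemma~\ref{height}, $h(I_n)$ and $h(J_n)$ are intervals with endpoint $h_n$ and length at least some fixed $\eta>0$. Moreover
\[
h(I_n)\cap h(J_m)=\emptyset\qquad\text{for all }n,m,
\]
because points of equal height have the same stable manifold and $G(p)\cap G(q)=\emptyset$. In particular $h(I_n)$ and $h(J_n)$ lie on opposite sides of $h_n$. After taking a subsequence and possibly changing the sign of $h$, we have for all $n,m$
\[
h(I_n)\supset(h_n,h_n+\eta),\qquad h(J_m)\supset(h_m-\eta,h_m),\qquad|h_n-h_m|<\eta .
\]
If $h_n<h_m$, both intervals would contain $(h_n,h_m)$. So all the $h_n$ are equal.

Lemma~\ref{height}(a) now gives a point $b$ on the orbit of $a$ and $s>0$ with $X_s(b)\in W^{ss}(b)$. The distance from $X_{js}(b)$ to $X_{(j+1)s}(b)$ decays exponentially in $j$. Hence $X_{js}(b)$ converges to a point of $Y$ fixed by $X_s$. This point is regular, so it is periodic, and its orbit is $\omega(a)$.
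\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
A vector field is Kupka--Smale if its closed orbits are hyperbolic and their stable and unstable manifolds meet transversally. These fields form a $C^r$ residual set \cite{PdM}. If $\Lambda$ were not transitive, Theorem~\ref{sep} would place a branch of the curve $W^u(\sigma)$ inside the two-dimensional stable manifold of a periodic orbit. That intersection is not transverse. So $\Lambda$ is transitive, and it is a homoclinic class by Theorem~\ref{B}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tame}]
By Theorem~\ref{dec}(b), a periodic point outside $Z$ has class $H(p)$ or $H(q)$. Let $Y$ be the closure of the set of periodic points in $Z$. By \eqref{Z} and (F3), $Y$ is disjoint from $W^s(\sigma)$. By Lemma~\ref{follow}, every periodic orbit in $Y$ contains the midpoint of an arc of flux $2\eps$ lying in its unstable manifold, with $\eps$ independent of the orbit. By Corollary~\ref{cross} and (F2), there is $\rho>0$ such that two of these midpoints within distance $\rho$ have the same homoclinic class. As $Y$ is compact, only finitely many classes occur.
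\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} V. Araujo, \emph{Finitely many physical measures for sectional-hyperbolic attracting sets and statistical stability}, arXiv:1901.10537.

\bibitem{A2} V. Araujo, \emph{On the number of ergodic physical/SRB measures of singular-hyperbolic attracting sets}, arXiv:2204.10084.

\bibitem{AP} A. Arroyo, E. R. Pujals, \emph{Dynamical properties of singular-hyperbolic attractors}, Discrete Contin. Dyn. Syst. 19 (2007).

\bibitem{BLS} S. Bautista, A. M. L\'opez, H. M. S\'anchez, \emph{Intransitive sectional-Anosov flows on 3-manifolds}, arXiv:1711.09473.

\bibitem{BM} S. Bautista, C. A. Morales, \emph{Characterizing omega-limit sets which are closed orbits}, J. Differential Equations 245 (2008).

\bibitem{BMP} S. Bautista, C. A. Morales, M. J. Pacifico, \emph{On the intersection of homoclinic classes on singular-hyperbolic sets}, Discrete Contin. Dyn. Syst. 19 (2007).

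\bibitem{CY} S. Crovisier, D. Yang, \emph{Robust transitivity of singular hyperbolic attractors}, arXiv:2001.07293.

\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{MP01} C. A. Morales, M. J. Pacifico, \emph{Mixing attractors for 3-flows}, Nonlinearity 14 (2001).

\bibitem{MP} C. A. Morales, M. J. Pacifico, \emph{Transitivity and homoclinic classes for singular-hyperbolic systems}, arXiv:math/0303309.

\bibitem{MP07} C. A. Morales, M. J. Pacifico, \emph{A spectral decomposition for singular-hyperbolic sets}, Pacific J. Math. 229 (2007).

\bibitem{MPP} C. A. Morales, M. J. Pacifico, E. R. Pujals, \emph{Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers}, Ann. of Math. 160 (2004).

\bibitem{N} S. Newhouse, \emph{Lectures on dynamical systems}, in Dynamical Systems (C.I.M.E., Bressanone, 1978), Progr. Math. 8, Birkh\"auser, 1980.

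\bibitem{PdM} J. Palis, W. de Melo, \emph{Geometric theory of dynamical systems}, Springer, 1982.

\bibitem{S} H. M. S\'anchez, \emph{On the intersection of homoclinic classes in intransitive sectional-Anosov flows}, arXiv:1704.02045.

\bibitem{W} R. F. Williams, \emph{The structure of Lorenz attractors}, Publ. Math. IH\'ES 50 (1979).

\end{thebibliography}

\end{document}
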